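\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{DEF}{Definition}
\newtheorem{THEO}{Theorem}
\newtheorem{LEMMA}{Lemma}
\newtheorem{CORO}{Corollary}

\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\proof{\noindent{\sc Proof. }}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\centerline{\Large A short proof of the Buff--Henriksen theorems on Siegel disks.}

\vskip .8cm
For a quadratic irrational $\theta$, the Siegel disk of
$e^{2i\pi\theta}z+z^2$ is asymptotically self-similar at the critical point,
by a theorem of McMullen. Buff and Henriksen bounded the scaling ratio from
below. For a range of angles including the golden mean, they also inscribed in
the disk a triangle whose vertex is the critical point. We give short proofs of
both results, with the same constants. The first comes from Koebe's one-quarter
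theorem, and the second from a reflection and the Cauchy--Schwarz inequality.
\vskip .6cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\begin{DEF}
Let $\theta=[a_1,a_2,\ldots]\in(0,1)$ be a quadratic irrational, with
$a_{n+s}=a_n$ for $n\geq N$. We set
$$P(z)=e^{2i\pi\theta}z+z^2,\qquad \omega=-e^{2i\pi\theta}/2,\qquad
\alpha=\prod_{j=N+1}^{N+s}[a_j,a_{j+1},\ldots]\in(0,1).$$
\end{DEF}

Thus $\omega$ is the critical point of $P$, and $\alpha$ is the factor by which
the closest returns of the rotation of angle $\theta$ shrink over one period.

By Siegel's theorem of 1942 \cite{si}, the origin is the center of a Siegel
disk $D$. The work of Herman \cite{h} and \'Swi\c{a}tek \cite{sw}, combined with
the Douady--Ghys surgery \cite{d}, shows that $\partial D$ is a quasi-circle
through $\omega$. In 1983, Manton and Nauenberg \cite{mn} and Widom \cite{w}
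had found numerically that this curve repeats itself at small scales around
$\omega$. McMullen \cite{mcm} proved this, and his theorem (Theorem \ref{mcm}
below) defines the scaling ratio $\lambda$.

In 1999, Buff and Henriksen \cite{bh} obtained two results on this
self-similarity. The first one compares the two ratios.

\begin{THEO}\label{ratio}
For every quadratic irrational $\theta$, we have $0<\alpha<|\lambda|<1$.
\end{THEO}

Here $|\lambda|<1$ is part of McMullen's theorem, and the point is the
inequality $\alpha<|\lambda|$. Gaidashev \cite{g} later refined it, using the
modulus computed in \cite{bh} together with quasiconformal distortion estimates.

We say that $\partial D$ {\em spirals} if a continuous branch of
$\arg(z-\omega)$ on $\partial D\setminus\{\omega\}$ is unbounded. A triangle
with vertex $\omega$ is said to lie in $D$ if all its other points do.

\begin{THEO}\label{triangle}
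Suppose that $-\pi/\log(\alpha^2)>1/2$. Then a triangle with vertex $\omega$
lies in $D$ if and only if $\partial D$ does not spiral. In particular, there
is such a triangle whenever $s$ is odd.
\end{THEO}

\begin{CORO}\label{golden}
For $\theta=(\sqrt5-1)/2$, a triangle with vertex $\omega$ lies in $D$.
\end{CORO}

Indeed, in that case $s=1$ and $\alpha=\theta$, while the hypothesis reads
$\alpha>e^{-\pi}$.

In \cite{bh}, Theorem \ref{triangle} is stated just after a discussion of odd
periods. The parity is not repeated in the statement, but the proof uses it to
exclude spiraling. We have made this condition explicit, since a spiraling
boundary leaves no room for a triangle. The experiments in \cite{bh} indicate
spiraling for $\theta=[2,1,2,1,\ldots]$, although there
$\alpha=2-\sqrt3>e^{-\pi}$.

The original proof passes to a Hausdorff limit of the blow-ups of $D$, and
computes the modulus of a quotient annulus by Carath\'eodory's convergence
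theorem. It then applies an inequality for disjoint annuli in a torus,
McMullen's result on the absence of spiraling, and Teichm\"uller's extremal
theorem, whose extremal modulus has to be evaluated. We use none of these steps.
Our only dynamical inputs are the quasi-circle property and the theorem defining
$\lambda$, both of which are also used in \cite{bh}. A geometric series produces
a univalent function $H$ on a strip. Theorem \ref{ratio} then follows from
Koebe's theorem, applied at the critical {\em value}. Theorem \ref{triangle}
follows by letting an annulus cross its own mirror image. The argument includes
two points left implicit in \cite{bh}: the exclusion of $|\lambda|=\alpha$, and
the passage from the limit back to $D$.

Several ideas are borrowed. It was Buff and Henriksen who exploited the symmetry
of $P$ about $\omega$, and who looked for a horizontal band in the coordinate
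$\log(z-\omega)$. Up to changes of coordinates, $H$ is the inverse of the
limiting Riemann map of \cite[Theorem 8.1]{mcm} and \cite{bh}; we construct it by
the method of Koenigs \cite{k}. The statement of Lemma \ref{line} goes back to
Teichm\"uller \cite{t} and is essentially Lemma 3 of \cite{bh}. The length-area
computation in our proof of it is the one behind Minsky's inequality between
extremal lengths and intersection numbers \cite{mi}.

\section{The scaling ratio.}

Let $\phi:\overline D\to\overline\D$ be the homeomorphism, conformal in $D$,
which conjugates $P$ to the rotation and satisfies $\phi(\omega)=1$. For
$z\in\C$, write $z^*=z$ if $s$ is even and $z^*=\bar z$ if $s$ is odd. We quote
the self-similarity theorem in the form used in \cite[Section 2]{bh}.

\begin{THEO}[McMullen {\cite[Theorem 7.1]{mcm}}]\label{mcm}
There are $\varepsilon>0$ and $\lambda\in\C$, with $0<|\lambda|<1$, such that
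the map $\psi(z)=\phi^{-1}\big((\phi(z)^*)^\alpha\big)$, defined near $\omega$ in
$\overline D$ with the principal branch of the power, satisfies
$$\psi(z)-\omega=\lambda\,(z-\omega)^*+O\big(|z-\omega|^{1+\varepsilon}\big).$$
\end{THEO}

We take logarithms on both sides of $\phi$. Set
$$\Sigma=\{|\im u|<\pi/2\},\qquad \Sigma_+=\Sigma\cap\{\re u>0\},\qquad
L=-\log(\alpha^2).$$
For $u\in\overline{\Sigma_+}$, define $z(u)$ and a continuous function $h(u)$ by
$$z(u)=\phi^{-1}\big(\exp(-e^{-u})\big)=\omega+e^{-h(u)}.$$
The map $u\mapsto z(u)$ is univalent from $\Sigma_+$ into $D$. It sends the two
horizontal edges to the two arcs of $\partial D$ ending at $\omega$. Moreover,
$\re h(u)\to+\infty$ uniformly as $\re u\to+\infty$.

By construction, $\psi(z(u))=z(u^*+L/2)$. So Theorem \ref{mcm} says that, for
$\re u$ large,
\begin{equation}\label{half}
h(u^*+L/2)=h(u)^*+c+O\big(e^{-\varepsilon\re h(u)}\big),
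\qquad\text{where } e^{-c}=\lambda .
\end{equation}
By continuity, the branch $c$ does not depend on $u$. Using (\ref{half}) twice,
we get
\begin{equation}\label{full}
h(u+L)=h(u)+\tau+O\big(e^{-\varepsilon\re h(u)}\big),
\qquad\text{where } \tau=c+c^* .
\end{equation}
Note that $\re\tau=-\log(|\lambda|^2)>0$, and that $\tau$ is real when $s$ is
odd.

\begin{LEMMA}\label{limit}
The functions $h_n(u)=h(u+nL)-n\tau$ converge uniformly on compact subsets of
$\overline\Sigma$. Their limit $H$ satisfies $H(u+L)=H(u)+\tau$. The function
$e^{-2H}$, and hence $H$, is univalent in $\Sigma$.
\end{LEMMA}

\proof
For $\re u$ large enough, $\re h(u)\geq0$ and the error in (\ref{full}) is less
than $\frac12\re\tau$. Then $\re h(u+nL)\geq\frac n2\re\tau$ for all $n\geq 0$,
and (\ref{full}) gives $h_{n+1}(u)-h_n(u)=O(e^{-n\varepsilon\re\tau/2})$. So
$h_n$ converges uniformly on a right half-strip. The identity
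$h_n(u+L)=h_{n+1}(u)+\tau$ spreads the convergence to the left and yields the
functional equation.

Since $(z-\omega)^2=P(z)-P(\omega)$, we have
\begin{equation}\label{square}
e^{-2h_n(u)}=e^{2n\tau}\big(P(z(u+nL))-P(\omega)\big).
\end{equation}
These functions are univalent because $P$ is injective on $D$. Their limit
$e^{-2H}$ is not constant because $\tau\ne0$, so it is univalent by Hurwitz's
theorem.
\qed

For $x\in\R$, the map $\zeta\mapsto x+\log\frac{1+\zeta}{1-\zeta}$ sends $\D$
conformally onto $\Sigma$, with derivative $2$ at $0$. Koebe's one-quarter
theorem therefore takes the following form: if $G$ is univalent in $\Sigma$ and
omits the value $p$, then
\begin{equation}\label{koebe}
|G'(x)|\leq 2\,|G(x)-p|\qquad\text{for all } x\in\R .
\end{equation}

\noindent{\sc Proof of Theorem \ref{ratio}.}
Taking $G=e^{-2H}$ and $p=0$ in (\ref{koebe}), we find $|H'|\leq1$ on $\R$. Hence
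$$-\log(|\lambda|^2)=\re\tau=\int_0^L\re H'(x)\,dx\leq L=-\log(\alpha^2),$$
that is, $\alpha\leq|\lambda|$.

If equality held, then $H'=1$ on $[0,L]$, so $H(u)-u$ would be constant on
$\overline\Sigma$. Thus $e^{-2H}$ would take the same nonzero value at $i\pi/2$
and at $-i\pi/2$. The points $v_n^\pm=P(z(nL\pm i\pi/2))$ tend to $P(\omega)$
along $\partial D$ from opposite sides, and (\ref{square}) would give
$$|v_n^+-v_n^-|=o\big(|v_n^+-P(\omega)|\big).$$
This contradicts Ahlfors's condition \cite{a}: any two points of a quasi-circle
bound an arc whose diameter is at most a fixed multiple of their distance.
\qed

\section{Triangle at the critical point.}

The hypothesis of Theorem \ref{triangle} is $L<2\pi$. We will use it through the
following lemma.

\begin{LEMMA}\label{line}
Let $H$ be univalent in $\Sigma$, with $H(u+L)=H(u)+\tau$ for some real
$\tau>0$. If $0<L<2\pi$, then $H(\Sigma)$ contains a horizontal line.
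\end{LEMMA}

\noindent{\sc Proof of Theorem \ref{triangle}.}
We have $\arg(z(u)-\omega)=-\im h(u)$. By Lemma \ref{limit},
$h(u+nL)=n\tau+O(1)$ uniformly for $u\in\overline\Sigma$ with
$0\leq\re u\leq L$. So $\partial D$ does not spiral if and only if $\tau$ is
real, and this is the case when $s$ is odd.

Assume that $\tau$ is real. By Lemma \ref{line}, the open set $H(\Sigma)$
contains a horizontal line, and hence a closed rectangle
$K=[0,\tau]+i[y_1,y_2]$ with $y_1<y_2$. By Rouch\'e's theorem and compactness,
the image of $h_n$ contains $K$ for all large $n$. In other words,
$K+n\tau\subset h(\Sigma_+)$ for all large $n$. These rectangles fill a
horizontal half-band, and $\zeta\mapsto\omega+e^{-\zeta}$ maps it onto a circular
sector with vertex $\omega$ lying in $D$. This sector contains a triangle.

Conversely, if a triangle with vertex $\omega$ lies in $D$, then
$\partial D\setminus\{\omega\}$ avoids a segment issuing from $\omega$, so it
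cannot spiral.
\qed

\noindent{\sc Proof of Lemma \ref{line}.}
Let $C=\Sigma/L\Z$, a flat cylinder of height $\pi$ and area $\pi L$, and let
$C_y$ be its horizontal circle at height $y$. The function
$\Phi=e^{2i\pi H/\tau}$ maps $C$ conformally onto an annulus $A\subset\C^*$, and
each Jordan curve $\gamma_y=\Phi(C_y)$ winds once around $0$. So the complement
of $A$ in the sphere consists of two disjoint compact connected sets $E_0\ni0$
and $E_\infty\ni\infty$, which are separated by every $\gamma_y$.

Suppose that $H(\Sigma)$ contains no horizontal line. Then $A$ contains no
circle centered at $0$, so $0<\min_{E_\infty}|w|\leq\max_{E_0}|w|<\infty$. Hence
some circle centered at $0$ meets both $E_0$ and $E_\infty$. Let $\sigma$ be the
reflection in this circle.

The connected set $\sigma(E_0)$ contains $\infty$ and a point of $E_0$, so it
meets $\gamma_y$. Likewise $\sigma(E_\infty)$ contains $0$ and a point of
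$E_\infty$, so it meets $\gamma_y$. Therefore the Jordan curve
$\sigma(\gamma_y)$ meets both $E_0$ and $E_\infty$. Going from one to the other
and back, it crosses $A$ along two disjoint open arcs.

Now $g=\Phi^{-1}\circ\sigma\circ\Phi$ is an anticonformal involution of the open
set $U=\Phi^{-1}(A\cap\sigma(A))\subset C$. We have just seen that, for every
$y$, the set $g(U\cap C_y)$ contains two disjoint arcs joining the two ends of
$C$. So its length is at least $2\pi$. Write $|g'|$ for the dilation factor of
$g$. Integrating in $y$ and using the Cauchy--Schwarz inequality, we obtain
$$2\pi\cdot\pi\leq\iint_U|g'|\,dx\,dy
\leq\sqrt{{\rm Area}(U)\,{\rm Area}(g(U))}\leq\pi L .$$
This contradicts $L<2\pi$.
\qed

\noindent{\bf Remark:} For Corollary \ref{golden}, even Lemma \ref{line} can be
replaced by Koebe's theorem. When $s$ is odd, (\ref{half}) gives in the limit
$H(\bar u+L/2)=\overline{H(u)}+c$. So $H(\Sigma)$ is invariant under the glide
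reflection $\zeta\mapsto\bar\zeta+c$, which translates its horizontal axis $X$ by
$\tau/2$. The midpoint of $H(0)$ and $H(L/2)$ is on $X$, so $H(x)\in X$ for some
real $x$. Then $H(x\pm L/2)=H(x)\pm\tau/2$.

If $H$ omits a point of $X$, then by invariance it omits a point $p\in X$ with
$|H(x)-p|\leq\tau/4$. For one choice of sign, we then have
$|H(x\pm L/2)-p|\geq3\,|H(x)-p|$. By (\ref{koebe}), the function $\log|H-p|$ is
$2$-Lipschitz on $\R$, so $3\leq e^L=\alpha^{-2}$. But for the golden mean,
$\alpha^{-2}=(3+\sqrt5)/2<3$. Hence $H(\Sigma)$ contains the line $X$.

\section{Questions.}

Two problems raised in \cite{bh} can be phrased in terms of $H$, and our argument
does not settle them. The first is whether spiraling ever occurs.

\vskip.3cm
\noindent{\bf Question 1:} {\em Can $\tau$ fail to be real when $s$ is even?}

\vskip.3cm
The second concerns the range of Theorem \ref{triangle}, which covers
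$\theta=[a,a,a,\ldots]$ exactly when $a\leq23$. The constant in Lemma \ref{line}
is sharp, as the annulus $\C\setminus((-\infty,-1]\cup[0,1])$ shows. To go
further, one must use more than the univalence and periodicity of $H$.

\vskip.3cm
\noindent{\bf Question 2:} {\em For odd $s$, does $H(\Sigma)$ always contain the
axis $X$?}

\end{document}
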